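\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\capa}{\mathrm{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf THIN COLUMNS AND DISCONNECTION\\ BY RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Sznitman's large deviation upper bound for the disconnection of a macroscopic box by random interlacements on $\IZ^d$, $d\ge3$. It yields the same constant in the whole strongly percolative regime. We test disconnection along one deterministic family of columns, whose width is a small power of their spacing. Boxes in different columns then decouple by an elementary resampling, and the capacity of the cube appears through a direct estimate on the Green function. The proof uses neither soft local times nor a Wiener-type or solidification estimate.
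\end{abstract}

\section{Introduction}

What does it take to prove that random interlacements are unlikely to cut a large box off from its surroundings? Sznitman \cite{S17} obtained an upper bound on this probability, now known to be sharp, by combining a coarse graining with couplings of excursions and fine estimates on equilibrium measures. We show that after a change of scales in the coarse graining, classical random walk estimates suffice.

\medskip
Let $\cV^u$ be the vacant set at level $u>0$ of random interlacements on $\IZ^d$, $d\ge3$, see \cite{S10}, and let $\IP$ be the underlying probability. Fix $M>1$, and set
\[
B_N=\{x\in\IZ^d;\ |x|_\infty\le N\},\qquad S_N=\{x\in\IZ^d;\ |x|_\infty=[MN]\},
\]
where $[\cdot]$ is the integer part. The disconnection event is
\begin{equation}\label{0.1}
A_N=\{\text{no nearest-neighbor path in $\cV^u$ joins $B_N$ to $S_N$}\}.
\end{equation}
Let $\ov u$ be the threshold of strong percolation introduced in \cite{S17}, whose definition is recalled in (\ref{2.3}). It is positive by \cite{DRS}, and does not exceed the percolation threshold $u_*<\infty$ of the vacant set. We prove in Theorem \ref{theo5.1} that
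\begin{equation}\label{0.2}
\limsup_N\frac1{N^{d-2}}\log\IP[A_N]\le-\frac1d\,(\sqrt{\ov u}-\sqrt u)^2\,\capa_{\IR^d}([-1,1]^d),\quad\text{for }0<u<\ov u,
\end{equation}
where $\capa_{\IR^d}$ is the Brownian capacity, see \cite{PS}, p.~58. This is the main result of \cite{S17}, namely its Theorem 6.3 (we follow the numbering of the arXiv version). The corresponding bound for simple random walk follows in Corollary \ref{cor5.2}.

\medskip
Lower bounds, with the threshold $u_{**}$ of strong non-percolation in place of $\ov u$, are due to Li and Sznitman \cite{LS} for interlacements and to Li \cite{Li17} for the walk. Recently Li \cite{Li26} gave a short derivation of the second from the first. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST} proved that $\ov u=u_*=u_{**}$, so that upper and lower bounds match. Nitzschner and Sznitman \cite{NS} extended (\ref{0.2}) to non-convex bodies by adding solidification estimates for porous interfaces to the tools of \cite{S17}. For Gaussian fields, see \cite{S15} and the recent work of Chiarini, Muirhead and Nitzschner \cite{CMN}. None of these disconnection or sharpness results is used below. Apart from the definitions of interlacements and of $\ov u$, we rely on the four classical facts (\ref{1.1})--(\ref{1.4}).

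\medskip
Here is the idea of the proof. We keep the overall plan of \cite{S15,S17}. One draws about $N^{d-2}/\log N$ columns of boxes from $B_N$ to $S_N$. On $A_N$ each column contains a box which is either bad, in the sense that its vacant set percolates poorly for the number of visits received, or is visited unusually often. Many bad boxes are too costly, and many heavily visited boxes cost the right-hand side of (\ref{0.2}).

In \cite{S17} the side $L$ of the boxes is comparable to the spacing $R$ of the selected columns. We keep $R$ of order $(N\log N)^{1/(d-1)}$, but take $L$ of order $R^{1/(d+4)}$. Nothing is lost in doing so. The total of the capacities of the boxes, one per column, is of order $L^{d-2}N^{d-2}/\log N$, which is still much larger than $N^{d-2}$, and a probability that is super-polynomially small in $L$ is still super-polynomially small in $N$. There are two gains.

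First, we define goodness in terms of the first $L^{d+1}$ visits to a box. Each time a trajectory enters or leaves the box, the rest of the configuration is felt only through a factor $1+O(L^2/R)$. The product of all these factors is at most $2$, so that $k$ boxes in distinct columns are all bad with probability at most $(2\,\IP[\text{bad}])^k$. This replaces the soft local time couplings \cite{PT,CGPV} and the excursion counts on which Sections 4 and 5 of \cite{S17} are built.

Second, seen from the other columns a box is a point. We give each column a weight, read off from the equilibrium measure of a cube of side about $2N/R$, and spread it uniformly over the selected box. The potential of the resulting function is at most $1$ on its support, whichever boxes were selected. This replaces the comparison of equilibrium measures and the Wiener-type criterion in \cite{S17}.

\medskip
Several ingredients have known sources. From \cite{S15,S17} come the columns and their number, the idea of defining good boxes by a local clock, the exponential Chebyshev bound on occupation times, the projection on the cube, and the passage to simple random walk. That excursions into a small set nearly forget what happens outside a much larger one is a familiar principle: see Lemmas 2.3 and 2.4 of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} and Theorem 3.1 of Benjamini and Sznitman \cite{BS}. Proposition \ref{prop3.1} is a variant of it; see also \cite{AP} for conditional decoupling by soft local times. What we add is the observation that (\ref{0.2}) leaves enough room to work in this elementary regime, and the construction of weighted columns that exploits it.

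\medskip
Section 1 sets up notation and proves two lemmas. Good boxes are defined in Section 2 and decoupled in Section 3. The columns are built in Section 4, and Section 5 contains the proof of (\ref{0.2}).

\medskip
The letters $c,c'$ denote positive constants depending only on $d$, unless other arguments are displayed. Their values may vary between occurrences, except when they carry a number. How large $N$ or $L$ must be may depend on all parameters fixed beforehand.

\section{Notation and preliminary estimates}

After recalling the facts we need about random walk and interlacements, we prove a deviation bound for occupation times and a boundary Harnack estimate.

\medskip
We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and supremum norms, and $B(x,r)$ for the closed $|\cdot|_\infty$-ball in $\IZ^d$. Diameters and distances between sets refer to $|\cdot|_\infty$. The outer vertex boundary of $A\subseteq\IZ^d$ is $\partial A$, and $\langle f,f'\rangle=\sum_xf(x)f'(x)$. Given an integer $L\ge1$ and $z\in\IZ^d$, we use the boxes
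\[
Q_z=z+[0,L)^d\ \subseteq\ D_z=z+[-3L,4L)^d .
\]

Let $P_x$ be the law of the discrete-time simple random walk $(X_t)_{t\ge0}$ started at $x$, and put $P_\rho=\sum_x\rho(x)P_x$ for a measure $\rho$, with corresponding integral $E_\rho$. Let $H_A=\inf\{t\ge0;X_t\in A\}$, $\wt H_A=\inf\{t\ge1;X_t\in A\}$ and $T_A=H_{\IZ^d\setminus A}$. The Green function is $g(x-y)=\sum_{t\ge 0}P_x[X_t=y]$, and $Gf(x)=\sum_yg(x-y)f(y)$. A finite set $A$ has equilibrium measure $e_A(x)=1_A(x)P_x[\wt H_A=\infty]$ and capacity $\capa(A)=\langle e_A,1\rangle$. One has
\begin{align}
&g(x)\sim c_0|x|^{2-d},\quad\text{as }|x|\to\infty,\label{1.1}\\
&Ge_A(x)=P_x[H_A<\infty],\quad\text{for }x\in\IZ^d,\label{1.2}\\
&\lim_m m^{2-d}\,\capa(B_m)=\kappa,\quad\text{where }\kappa=\tfrac1d\,\capa_{\IR^d}([-1,1]^d),\label{1.3}
\end{align}
see Theorem 1.5.4 of \cite{Law}, T1 on p.~300 of \cite{Spi}, and (3.14) of \cite{S15}, respectively. Further, the difference estimate and the Harnack inequality (Theorems 1.7.1 and 1.7.2 of \cite{Law}) show that if $h\ge0$ is harmonic in $B(z,r)$, then
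\begin{equation}\label{1.4}
|h(x)-h(z)|\le c\,h(z)\,|x-z|/r,\quad\text{for }|x-z|\le r/4 .
\end{equation}

Random interlacements form a translation invariant Poisson cloud of doubly infinite trajectories modulo time-shift, carrying distinct labels in $(0,\infty)$. The set $\cV^u$ consists of the sites visited by no trajectory of label at most $u$. We use the following defining property, see \cite{S10}: for finite non-empty $A$,
\begin{equation}\label{1.5}
\begin{array}{l}
\text{the trajectories meeting $A$, followed from their first entrance in $A$,}\\
\text{and their labels, form a Poisson process of intensity $P_{e_A}\otimes du$.}
\end{array}
\end{equation}
Listed by increasing label, these forward paths are thus i.i.d.\ with law $P_{e_A/\capa(A)}$, and independent of the labels. We let $\ell^u(x)$ be the total number of visits to $x$ by trajectories of label at most $u$.

\medskip
The first lemma is an instance of Kac's moment method; compare with Theorem 2.1 of \cite{S12} and Theorem 3.2 of \cite{S17}.

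\begin{lemma}\label{lem1.1}
Let $V\ge0$ be a finitely supported function such that $GV\le1$ on the support of $V$. Then, for $u,\beta>0$,
\begin{align}
\IP[\langle V,\ell^u\rangle\ge\beta\langle V,1\rangle]&\le\exp\{-(\sqrt\beta-\sqrt u)^2\langle V,1\rangle\},&&\text{if }\beta>u,\label{1.6}\\
\IP[\langle V,\ell^u\rangle\le\beta\langle V,1\rangle]&\le\exp\{-c(u,\beta)\langle V,1\rangle\},&&\text{if }\beta<u.\label{1.7}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ be the support of $V$, which we may assume non-empty, and $F=\sum_{t\ge0}V(X_t)$. The Markov property gives, for $k\ge1$,
\begin{align*}
\frac1{k!}E_{e_A}[F^k]&\le\sum_{t_1\le\dots\le t_k}E_{e_A}[V(X_{t_1})\cdots V(X_{t_k})]\\
&=\sum_{x_1,\dots,x_k\in A}Ge_A(x_1)V(x_1)\prod_{i=2}^kg(x_i-x_{i-1})V(x_i)\ \le\ \langle V,1\rangle .
\end{align*}
In the last step we summed successively over $x_k,\dots,x_2$, and used that $Ge_A=1$ on $A$. For $k=1$ there is equality throughout. By (\ref{1.5}) and the exponential formula for Poisson processes, it follows that for $0<a<1$,
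\[
\log\IE\big[e^{\pm a\langle V,\ell^u\rangle}\big]=u\,E_{e_A}[e^{\pm aF}-1]\le u\,\langle V,1\rangle\Big(\pm a+\frac{a^2}{1-a}\Big).
\]
We now apply Chebyshev's inequality. With the plus sign and $a=1-\sqrt{u/\beta}$, one has $a\beta-ua/(1-a)=(\sqrt\beta-\sqrt u)^2$, whence (\ref{1.6}). With the minus sign and $a$ so small that $ua/(1-a)<u-\beta$, we get (\ref{1.7}).
\end{proof}

The second lemma says that near a box, all non-negative functions which vanish on it, and are harmonic in a wide region around it, are almost proportional.

\begin{lemma}\label{lem1.2}
There are constants $c_1,c_2$ such that the following holds for $L\ge1$, $r\ge c_1L^2$ and $z\in\IZ^d$. Set $D=D_z$, $U=B(z,r)$, $q(x)=P_x[T_U<H_D]$ and $\delta=c_2L^2/r$. If $f:\IZ^d\to[0,\infty)$ vanishes on $D$ and is harmonic in $U\setminus D$, then there is a number $a\ge0$ such that
\begin{equation}\label{1.8}
e^{-\delta}a\,q\le f\le e^{\delta}a\,q\quad\text{on }D\cup\partial D .
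\end{equation}
\end{lemma}

\begin{proof}
Both $f$ and $q$ vanish on $D$, so we consider $x\in\partial D$. The function $h=E_\cdot[f(X_{T_U})]$ is non-negative and harmonic in $U$. By optional stopping and the strong Markov property,
\[
f(x)=E_x[f(X_{T_U}),\,T_U<H_D]=h(x)-E_x[h(X_{H_D}),\,H_D<T_U].
\]
Put $a=h(z)$. By (\ref{1.4}), $|h-a|\le c\,aL/r$ on $D\cup\partial D$, and therefore
\[
|f(x)-a\,q(x)|\le c\,aL/r .
\]
It remains to check that $q(x)\ge c/L$. By (\ref{1.1})--(\ref{1.3}), a walk started at distance at least $c'L$ from $D$ avoids $D$ forever with probability at least $\frac12$, for a suitable $c'$. One coordinate of $x$ lies outside the interval on which $D$ projects in that direction. By the gambler's ruin estimate, with probability at least $c/L$ this coordinate of the walk gets to distance $c'L$ from the interval before entering it. Hence $q(x)\ge P_x[H_D=\infty]\ge c/L$.
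\end{proof}

\section{Good boxes}

We recall the definition of $\ov u$, and then define good boxes by counting visits, with no mention of labels. Good boxes which are not visited too often can be chained into vacant paths (Lemma \ref{lem2.1}), and a box is good with overwhelming probability (Proposition \ref{prop2.2}).

\medskip
Call a set {\it large} if it is connected and has diameter at least $L/10$. Call $z,z'$ {\it adjacent} if $z'=z+L\xi$ for a unit vector $\xi\in\IZ^d$; in this case $Q_{z'}\subseteq D_z$. Following \cite{S17}, the vacant set {\it strongly percolates} at levels $u>v>0$ if, for $z'$ adjacent to $0$, the probabilities of the events
\begin{align}
&\{\text{$\cV^u\cap Q_0$ has no large component}\},\label{2.1}\\[1ex]
&\left\{\begin{array}{l}\text{some large component of $\cV^u\cap Q_0$ and some large}\\ \text{component of $\cV^u\cap Q_{z'}$ are not connected in $\cV^v\cap D_0$}\end{array}\right\}\label{2.2}
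\end{align}
decay faster than every power of $L$. One then sets
\begin{equation}\label{2.3}
\ov u=\sup\{s>0;\ \text{strong percolation holds at levels $u,v$ for all $0<v<u<s$}\}.
\end{equation}

We order all visits made by the trajectories of the cloud, first by label and then by time within a trajectory. Almost surely, the visits to a finite non-empty set then form an infinite sequence. For $z\in\IZ^d$ and $a>0$, define
\[
\cV_z(a)=\{\text{sites not visited up to and including the $\lceil aL^d\rceil$-th visit to $Q_z$}\}.
\]
This set decreases with $a$. The {\it local level} of $z$ is
\[
\lambda^u_z=L^{-d}\sum_{x\in Q_z}\ell^u(x).
\]
The $\lceil aL^d\rceil$-th visit to $Q_z$ has label at most $u$ exactly when $\lambda_z^u\ge a$. Hence
\begin{equation}\label{2.4}
\lambda^u_z\ge a\ \Longrightarrow\ \cV^u\subseteq\cV_z(a),\qquad\qquad
\lambda^u_z<a\ \Longrightarrow\ \cV_z(a)\subseteq\cV^u .
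\end{equation}
Finally, let $W_z$ be the ordered list of the positions of the first $L^{d+1}$ visits to $D_z$.

\medskip
Given $0<\beta<\alpha$, we say that $z$ is {\it good} if, for all $z'$ adjacent to $z$,
\begin{itemize}
\item[(a)] $\cV_z(\alpha)\cap Q_z$ contains a large set;
\item[(b)] any large subset of $\cV_z(\alpha)\cap Q_z$ and any large subset of $\cV_{z'}(\alpha)\cap Q_{z'}$ are connected in $\cV_z(\beta)\cap D_z$;
\item[(c)] at least $\alpha L^d$ entries of $W_z$ lie in $Q_z$, and at least $\alpha L^d$ lie in $Q_{z'}$.
\end{itemize}
Otherwise $z$ is {\it bad}. When (c) holds, the three random sets in (a) and (b) can be read off from $W_z$. Thus
\begin{equation}\label{2.5}
\text{the event $\{z$ is bad$\}$ is determined by $W_z$.}
\end{equation}
Its probability does not depend on $z$, and we denote it by $\eta_L$.

\begin{lemma}\label{lem2.1}
Let $z_0,\dots,z_J$ be good, with consecutive points adjacent, and assume that $\lambda^u_{z_j}<\beta$ for all $j$. Then $Q_{z_0}$ and $Q_{z_J}$ are connected in $\cV^u$.
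\end{lemma}

\begin{proof}
By (\ref{2.4}), $\cV_{z_j}(\alpha)\subseteq\cV_{z_j}(\beta)\subseteq\cV^u$. By (a) we can choose large sets $K_j\subseteq\cV_{z_j}(\alpha)\cap Q_{z_j}$. They are connected subsets of $\cV^u$, and by (b) each of them is joined to the next in $\cV^u$.
\end{proof}

\begin{proposition}\label{prop2.2}
If $0<\beta<\alpha<\ov u$, then $\eta_L$ decays faster than every power of $L$.
\end{proposition}

\begin{proof}
Choose levels $\beta<u_1<u_2<\alpha<u_3<\ov u$. By (\ref{1.1}), the function $V=cL^{-2}1_{Q_y}$ satisfies $GV\le1$ when $c$ is small. Lemma \ref{lem1.1} therefore gives
\[
\IP[\,|\lambda^v_y-v|\ge t\,]\le2\exp\{-c(v,t)L^{d-2}\},\quad\text{for }0<t<v .
\]
So, outside an event of super-polynomially small probability, each of the $7^d$ boxes $Q_y$, $y\in L\IZ^d$, which tile $D_0$ satisfies
\begin{equation}\label{2.6}
\lambda^{u_1}_y\ge\beta,\qquad\lambda^{u_2}_y<\alpha\le\lambda^{u_3}_y\le u_3+1 .
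\end{equation}
By (\ref{2.3}) we may also discard the event (\ref{2.1}) at level $u_3$, and the $2d$ events (\ref{2.2}) at levels $u_2>u_1$. We show that $0$ is then good, when $L$ is large.

By (\ref{2.4}) and (\ref{2.6}), for $y=0$ and for $y$ adjacent to $0$,
\[
\cV^{u_3}\subseteq\cV_y(\alpha)\subseteq\cV^{u_2},\qquad\text{and}\qquad\cV^{u_1}\subseteq\cV_0(\beta).
\]
The first inclusion gives (a). The two large sets in (b) lie in large components of $\cV^{u_2}\cap Q_0$ and $\cV^{u_2}\cap Q_{z'}$. These components are contained in $\cV^{u_1}\cap D_0$ and are connected to each other in that set, which gives (b). Lastly, trajectories of label at most $u_3$ pay at most $7^d(u_3+1)L^d\le L^{d+1}$ visits to $D_0$. All these visits are thus listed in $W_0$, and (c) follows from $\lambda^{u_3}_y\ge\alpha$.
\end{proof}

\section{Decoupling of distant boxes}

In this section we show that the lists $W_z$ of very distant boxes are independent, up to a factor $2$ per box. The argument resamples the visits to one box while keeping all other visits fixed.

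\begin{proposition}\label{prop3.1}
Let $L\ge c$, and let $z_1,\dots,z_k\in\IZ^d$ be at mutual $|\cdot|_\infty$-distance at least $L^{d+4}$. If each event $E_j$ is determined by $W_{z_j}$, then
\begin{equation}\label{3.1}
\IP[E_1\cap\dots\cap E_k]\le\prod_{j=1}^k2\,\IP[E_j].
\end{equation}
\end{proposition}

\begin{proof}
Set $\Lambda=\bigcup_jD_{z_j}$, $D=D_{z_k}$ and $n=L^{d+1}$. Introduce an extra state $\dagger$, with the convention that $X_\infty=\dagger$. Go through the trajectories meeting $\Lambda$ by increasing label, and for each of them write down $\dagger$, followed by its successive positions in $\Lambda$. By (\ref{1.5}), the resulting sequence is a Markov chain on $\Lambda\cup\{\dagger\}$ started at $\dagger$, with transition probabilities
\[
p(y,x)=P_y[X_{\wt H_\Lambda}=x],\qquad p(\dagger,y)=\frac{e_\Lambda(y)}{\capa(\Lambda)}=\frac{p(y,\dagger)}{\capa(\Lambda)},
\]
for $y\in\Lambda$ and $x\in\Lambda\cup\{\dagger\}$. Reversing paths shows that $p$ is symmetric on $\Lambda\times\Lambda$.

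We first factorize the transitions into and out of $D$. Let $x\notin D$ be a state of the chain. The function $f_x(v)=P_v[X_{H_\Lambda}=x]$ vanishes on $D$ and is harmonic outside $\Lambda$, and for $y\in D$ its average over the neighbors of $y$ is $p(y,x)$. We apply Lemma \ref{lem1.2} with $r=\frac12L^{d+4}$, noting that $B(z_k,r)\cap\Lambda=D$. Let $\nu(y)$ be the average of $q$ over the neighbors of $y$. With $\delta=2c_2L^{-d-2}$, we find numbers $a_x,b_x\ge0$ such that for all $y\in D$,
\begin{equation}\label{3.2}
\begin{split}
e^{-\delta}a_x\,\nu(y)&\le p(y,x)\le e^{\delta}a_x\,\nu(y),\\
e^{-\delta}b_x\,\nu(y)&\le p(x,y)\le e^{\delta}b_x\,\nu(y).
\end{split}
\end{equation}
The second line follows from the first, with $b_x=a_x$ for $x\ne\dagger$, and $b_\dagger=a_\dagger/\capa(\Lambda)$.

Call {\it sojourn} a maximal stretch of consecutive terms of the chain lying in $D$. Almost surely there are infinitely many sojourns, each finite, and each preceded and followed by a state outside $D$. Replace each of the first $n$ sojourns by a single blank symbol, and let $\cG$ be the $\sigma$-algebra generated by the sequence so obtained. The events $E_1,\dots,E_{k-1}$ belong to $\cG$, whereas $E_k$ is determined by the $n$ erased sojourns.

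The probability of an initial segment of the chain is the product of its transition probabilities. Hence, given $\cG$, the erased sojourns are independent, and a blank standing between $x$ and $x'$ is filled by the word $s=(y_1,\dots,y_i)$, with $i\ge1$ and letters in $D$, with probability proportional to
\[
p(x,y_1)\,p(y_1,y_2)\cdots p(y_{i-1},y_i)\,p(y_i,x').
\]
By (\ref{3.2}), this weight is within a factor $e^{2\delta}$ of $b_xa_{x'}\pi(s)$, where
\[
\pi(s)=\nu(y_1)\,p(y_1,y_2)\cdots p(y_{i-1},y_i)\,\nu(y_i)
\]
does not depend on $x,x'$. For pairs $x,x'$ which actually occur, the weights have a positive finite sum. So $b_xa_{x'}>0$, the measure $\pi$ can be normalized to a probability $\ov\pi$, and the conditional law of each erased sojourn is within a factor $e^{4\delta}$ of $\ov\pi$.

Let $\theta$ be the probability of $E_k$ when the $n$ sojourns are i.i.d.\ with law $\ov\pi$. We have shown that almost surely
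\[
e^{-4n\delta}\,\theta\le\IP[E_k\,|\,\cG]\le e^{4n\delta}\,\theta .
\]
Taking expectations on the left gives $\theta\le e^{4n\delta}\IP[E_k]$. Since $n\delta=2c_2/L$, we obtain $\IP[E_k\,|\,\cG]\le2\,\IP[E_k]$ for $L\ge c$. Thus $\IP[E_1\cap\dots\cap E_k]\le2\,\IP[E_k]\,\IP[E_1\cap\dots\cap E_{k-1}]$, and (\ref{3.1}) follows by induction.
\end{proof}

\section{Weighted columns}

This section is deterministic. We fix the scales, and construct columns with weights of total mass close to $\kappa N^{d-2}$ (recall (\ref{1.3})). The properties we need are gathered in Proposition \ref{prop4.2}.

\medskip
Fix $\ve\in(0,\frac12)$. The weights will come from the equilibrium measure of a cube, with its largest values removed. The next lemma shows that little mass is lost. It rests on a discrete analogue of Hadamard's variational formula for the capacity.

\begin{lemma}\label{lem4.1}
For every large integer $m_0$, there are an integer $m\in[(1-\ve)m_0,m_0]$ and a function $\mu$ on $\IZ^d$ such that
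\begin{equation}\label{4.1}
0\le\mu\le e_{B_m},\qquad\mu\le\frac1{\ve^2m_0},\qquad\langle\mu,1\rangle\ge(\kappa-c\ve)\,m_0^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $e_m=e_{B_m}$. By (\ref{1.2}) and the symmetry of $g$, for $m\ge1$,
\[
\capa(B_{m-1})=\langle e_{m-1},Ge_m\rangle=\sum_ye_m(y)\,P_y[H_{B_{m-1}}<\infty].
\]
If $e_m(y)>0$, then $|y|_\infty=m$, so that $P_y[H_{B_{m-1}}=\infty]\ge e_m(y)$. Therefore
\[
\capa(B_m)-\capa(B_{m-1})\ge\sum_ye_m(y)^2 .
\]
Sum over the integers $m\in[(1-\ve)m_0,m_0]$, of which there are at least $\ve m_0$. By (\ref{1.3}), one of them satisfies $\sum_ye_m(y)^2\le c\,\ve^{-1}m_0^{d-3}$. For this $m$, let $\mu$ equal $e_m$ where $e_m\le1/(\ve^2m_0)$, and $0$ elsewhere. The mass removed is at most $\ve^2m_0\sum_ye_m(y)^2\le c\,\ve\,m_0^{d-2}$, and (\ref{1.3}) yields the last inequality of (\ref{4.1}).
\end{proof}

We now choose the scales
\begin{equation}\label{4.2}
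R=\big[(\ve^{-1}N\log N)^{\frac1{d-1}}\big],\qquad L=\big[R^{\frac1{d+4}}\big],\qquad m_0=[N/R]-1 .
\end{equation}
As $N\to\infty$, one has $m_0\to\infty$, $Rm_0\sim N$, $L/R\to0$ and $L\ge N^c$. Take $m$ and $\mu$ from Lemma \ref{lem4.1}, and let $Y=\{y\in\IZ^d;\ |y|_\infty=m\}$. For $y\in Y$, choose a unit vector $\xi_y\in\IZ^d$ with $y\cdot\xi_y=m$. The {\it column} and the {\it weight} of $y$ are
\begin{equation}\label{4.3}
\cC_y=\big\{Ry+jL\xi_y;\ j=0,1,\dots,\lceil MN/L\rceil\big\},\qquad w(y)=\frac{R^{d-2}\mu(y)}{1+2\ve}.
\end{equation}
We write $w(Y')=\sum_{y\in Y'}w(y)$ for $Y'\subseteq Y$.

\begin{proposition}\label{prop4.2}
For large $N$ the following statements hold.
\begin{itemize}
\item[\rm i)] Consecutive points of a column are adjacent, and a path from the box $Q_z$ of its first point to the box $Q_z$ of its last point starts in $B_N$ and meets $S_N$.
\item[\rm ii)] $|Y|\le c\,\ve N^{d-2}/\log N$, and each column has at most $N/2$ points.
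\item[\rm iii)] $\max w\le c\,\ve^{-3}\log N$, and $w(Y)\ge(\kappa-c\ve)N^{d-2}$.
\item[\rm iv)] For every choice of points $z_y\in\cC_y$, $y\in Y$, these points are at mutual $|\cdot|_\infty$-distance at least $L^{d+4}$, and
\begin{equation}\label{4.4}
V=\sum_{y\in Y}w(y)\,L^{-d}\,1_{Q_{z_y}}\quad\text{satisfies}\quad GV\le1\ \text{ on }\bigcup_{y\in Y}Q_{z_y}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Since $L\le Rm\le N-L$, the first box of $\cC_y$ lies in $B_N$, and every $x$ in its last box satisfies $x\cdot\xi_y\ge MN$. This gives i). Claims ii) and iii) follow from (\ref{4.1}) and (\ref{4.2}), because $|Y|\le c(N/R)^{d-1}$, $\max w\le c\,\ve^{-2}R^{d-1}/N$ and $Rm_0\sim N$.

We turn to iv). Projecting each coordinate on the interval $[-Rm,Rm]$ sends $z_y$ to $Ry$, and does not increase differences of coordinates. Hence, for $y\ne y'$ in $Y$,
\[
|z_y-z_{y'}|_\infty\ge R\ge L^{d+4},\qquad|z_y-z_{y'}|\ge R\,|y-y'| .
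\]
For $x\in Q_{z_y}$ and $x'\in Q_{z_{y'}}$, it follows that $|x-x'|\ge(R-\sqrt d\,L)|y-y'|$, and so by (\ref{1.1})
\[
R^{d-2}g(x-x')\le(1+o(1))\,c_0|y-y'|^{2-d}.
\]
Here and below, $o(1)$ tends to $0$ as $N\to\infty$, uniformly in all the points involved. Again by (\ref{1.1}), the average of $g(x-\cdot)$ over $Q_{z_y}$ itself is at most $cL^{2-d}$. Thus, for $x\in Q_{z_y}$,
\begin{equation}\label{4.5}
GV(x)\le c\,w(y)L^{2-d}+\frac{1+o(1)}{1+2\ve}\sum_{y'\ne y}\mu(y')\,c_0|y-y'|^{2-d}.
\end{equation}
The first term is $o(1)$, by iii) and $L\ge N^c$. The inequality $c_0|v|^{2-d}\le(1+\ve)g(v)$ holds for all but finitely many $v\ne0$. Using (\ref{4.1}) and (\ref{1.2}), we see that the sum in (\ref{4.5}) is at most
\[
(1+\ve)\,Ge_{B_m}(y)+c(\ve)\max\mu=1+\ve+o(1).
\]
So $GV(x)\le\frac{1+\ve}{1+2\ve}+o(1)$, which proves (\ref{4.4}) for large $N$.
\end{proof}

\section{The disconnection bounds}

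We now obtain (\ref{0.2}) from a union bound over the choice of one box per column, and then deduce the bound for simple random walk.

\begin{theorem}\label{theo5.1}
For $d\ge3$, $0<u<\ov u$ and $M>1$,
\begin{equation}\label{5.1}
\limsup_N\frac1{N^{d-2}}\log\IP[A_N]\le-\frac1d\,(\sqrt{\ov u}-\sqrt u)^2\,\capa_{\IR^d}([-1,1]^d).
\end{equation}
\end{theorem}

\begin{proof}
Fix $u<\beta<\alpha<\ov u$ and $\ve\in(0,\frac12)$. We use the scales, columns and weights of Section 4, with $N$ large.

On $A_N$, by Lemma \ref{lem2.1} and Proposition \ref{prop4.2} i), every column contains a point $z$ which is bad or satisfies $\lambda^u_z\ge\beta$. Thus $A_N$ is covered by the events
\[
E=\{z_y\text{ is bad for all }y\in Y'\}\cap\{\lambda^u_{z_y}\ge\beta\text{ for all }y\in Y\setminus Y'\},
\]
indexed by a subset $Y'\subseteq Y$ and a choice of points $z_y\in\cC_y$, $y\in Y$. By Proposition \ref{prop4.2} ii), the number of these events is at most
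\begin{equation}\label{5.2}
2^{|Y|}(N/2)^{|Y|}\le\exp\{c\,\ve N^{d-2}\}.
\end{equation}
We bound $\IP[E]$ according to the weight of $Y'$.

\medskip
Suppose that $w(Y')\ge\ve N^{d-2}$. Then $|Y'|\ge c\,\ve^4N^{d-2}/\log N$, by Proposition \ref{prop4.2} iii). In view of (\ref{2.5}) and Proposition \ref{prop4.2} iv), we can apply Proposition \ref{prop3.1}, and find that
\[
\IP[E]\le(2\eta_L)^{|Y'|}\le\exp\Big\{c\,\ve^4N^{d-2}\,\frac{\log(2\eta_L)}{\log N}\Big\}.
\]
Since $L\ge N^c$, Proposition \ref{prop2.2} shows that $\log(2\eta_L)/\log N\to-\infty$. These events are therefore super-exponentially unlikely at rate $N^{d-2}$, uniformly in their index.

\medskip
Suppose that $w(Y')<\ve N^{d-2}$, and set $V'=\sum_{y\in Y\setminus Y'}w(y)L^{-d}1_{Q_{z_y}}$. Then $GV'\le1$ on the support of $V'$, by (\ref{4.4}), and $\langle V',1\rangle=w(Y\setminus Y')\ge(\kappa-c\ve)N^{d-2}$. On $E$ we have
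\[
\langle V',\ell^u\rangle=\sum_{y\in Y\setminus Y'}w(y)\,\lambda^u_{z_y}\ge\beta\,\langle V',1\rangle ,
\]
so that (\ref{1.6}) gives
\[
\IP[E]\le\exp\{-(\sqrt\beta-\sqrt u)^2(\kappa-c\ve)N^{d-2}\}.
\]

Together with (\ref{5.2}), the two cases show that
\[
\limsup_N\frac1{N^{d-2}}\log\IP[A_N]\le c\,\ve-(\sqrt\beta-\sqrt u)^2(\kappa-c'\ve).
\]
The constants depend only on $d$. We let $\ve\to0$ and then $\beta\uparrow\ov u$, and (\ref{5.1}) follows from the definition of $\kappa$ in (\ref{1.3}).
\end{proof}

The application to simple random walk is Corollary 6.4 of \cite{S17}, and we recall the short argument given there.

\begin{corollary}\label{cor5.2}
Let $A'_N$ be the event that every nearest-neighbor path from $B_N$ to $S_N$ meets the range of the walk. For $d\ge3$ and $M>1$,
\begin{equation}\label{5.3}
\limsup_N\frac1{N^{d-2}}\log P_0[A'_N]\le-\frac{\ov u}d\,\capa_{\IR^d}([-1,1]^d).
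\end{equation}
\end{corollary}

\begin{proof}
Consider the trajectory of smallest label through the origin, followed from its first visit to the origin. By (\ref{1.5}) it has law $P_0$ and is independent of its label, which is exponential with parameter $\capa(\{0\})$. If this path realizes $A'_N$ and its label is at most $u$, then $A_N$ occurs. Hence
\[
\big(1-e^{-u\,\capa(\{0\})}\big)\,P_0[A'_N]\le\IP[A_N].
\]
Apply Theorem \ref{theo5.1} and let $u\to0$.
\end{proof}

\begin{remark}\rm
Sections 1 to 3 make no reference to the shape of the disconnected body. The shape enters in Section 4, where the convexity of the cube ensures that columns do not approach each other as they move outwards. The argument as given does not cover the non-convex bodies treated in \cite{NS}.
\end{remark}

\end{document}
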